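\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\NS}{\mathcal{N}_S}
\newcommand{\prd}{\operatorname{Prod}}

\title{An elementary definition of multiplication from addition and divisibility over rings of $S$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez-Ranero recently showed that a ring of $S$-integers of a number field admits a positive-existential definition of multiplication from addition and divisibility exactly when it has infinitely many units. We give a short proof. The definition is derived from a single inequality, and its only arithmetic inputs are the product formula and the finiteness of residue rings. Neither the Evertse--Schlickewei--Schmidt bound for unit equations nor the Chebotarev density theorem is needed.
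\end{abstract}

\section{Introduction}\label{sec:intro}

Over the integers, existential questions about addition and divisibility are decidable, by work of Bel'tyukov \cite{B76} and Lipshitz \cite{L78}, while those about addition and multiplication are not \cite{Mat70}. Lipshitz \cite{L77} found that this distinction disappears in every ring of integers with infinitely many units: there, multiplication can be recovered from addition and divisibility by a positive-existential formula.

The corresponding problem for $S$-integers was solved over $\Q$ by Cerda-Romero and Mart\'inez-Ranero \cite{CM17}, over imaginary quadratic fields by Hormaz\'abal and Mart\'inez-Ranero \cite{HM}, and in general by Mart\'inez-Ranero \cite{MR}. To state the general result, fix a number field $K$ and a finite set $S$ of its places which includes all the archimedean ones, and put
\[
R:=\O_{K,S}=\{\,x\in K\colon |x|_v\leq1\mbox{ whenever }v\notin S\,\}.
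\]
The purpose of this paper is to give a simpler proof of \cite[Theorem~1.1]{MR}, which reads as follows.

\begin{theorem}\label{main}
The relation $z=xy$ has a positive-existential definition without parameters in $(R,0,1,+,\mid)$ if and only if $R^\times$ is infinite.
\end{theorem}

The necessity of the condition is a quick consequence of decidability and undecidability results from the 1970s, and we treat it essentially as in \cite{MR}. The substance of the theorem is the construction of the formula. In \cite{MR} this takes three steps, each with its own tool. The relation $x\neq0$ is defined using the Chebotarev density theorem. Products of units are defined using the bound of Evertse, Schlickewei and Schmidt for unit equations, which rests on the subspace theorem. Squaring is then defined using height estimates, after a rescaling which puts the valuations at the finite places of $S$ in general position.

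We keep the outline of that argument, which is due to Lipshitz, but use one elementary fact for all three steps. We construct a polynomial $F\in\Z[X]$, a product of linear factors, such that for nonzero $a,b\in R$,
\[
F(a)\mid b\quad\Longrightarrow\quad\|b\|>3\|a\|^2,\qquad\mbox{where }\|a\|:=\max_{v\in S}|a|_v.
\]
Two points account for the simplification. First, the factors of $F(a)$ are pairwise comaximal, so their contributions to the size of $b$ multiply. The resulting bound is superlinear, and this is what replaces the unit equation. Second, we define the product of a unit with an \emph{arbitrary} element of $R$. From this we reach general products directly, without passing through powers of units or squaring.

Section~\ref{sec:size} proves the inequality. Sections~\ref{sec:nonzero}, \ref{sec:units} and~\ref{sec:mult} apply it, once each, to define $x\neq0$, multiplication by a unit, and multiplication. Section~\ref{sec:finite} deals with finite unit groups. Borrowed ideas are pointed out where they occur; our attributions to Lipshitz follow the account in \cite{MR}.

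\emph{Notation.} For a place $v$ of $K$, we take $|\cdot|_v$ to extend the ordinary or the standard $p$-adic absolute value of $\Q$, so that it always satisfies the triangle inequality. With $d_v:=[K_v:\Q_v]$, the product formula says that $\prod_v|a|_v^{d_v}=1$ for $a\in K^\times$. We also use that $R/aR$ is finite for every nonzero $a\in R$; see \cite{Neu99} for this background. We put $e:=\sum_{v\in S}d_v$, and note that $\#S\leq e$.

Divisibility always refers to $R$. Positive-existential formulas are those obtained from atomic formulas in the language $\{=,0,1,+,\mid\}$ by means of $\wedge$, $\vee$ and $\exists$. We allow linear polynomials over $\Z$ as terms, because the value of such a polynomial can be named by a new variable subject to an additive equation.

\section{A size estimate}\label{sec:size}

Bounding an element by requiring several linear expressions in it to divide a nonzero element is a familiar device, both in this subject \cite{L77} and in work on Hilbert's tenth problem (cf.~\cite{Den80}). Our version combines the norm and the pigeonhole argument of \cite[Section~4]{MR} with the pairwise coprime moduli of G\"odel's coding of sequences \cite{G31}. In \cite{MR} the pigeonhole argument is applied at the archimedean places. We apply it at all places of $S$, which makes rescaling unnecessary.

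\begin{definition}
The \emph{size} and the \emph{norm} of $a\in R$ are
\[
\|a\|:=\max_{v\in S}|a|_v\qquad\mbox{and}\qquad\NS(a):=\prod_{v\in S}|a|_v^{d_v}.
\]
\end{definition}

Clearly $\|a\pm b\|\leq\|a\|+\|b\|$, $\|ab\|\leq\|a\|\,\|b\|$ and $\NS(ab)=\NS(a)\NS(b)$. Since $|a|_v\leq1$ outside $S$, the product formula gives
\begin{equation}\label{eq:norm}
1\leq\NS(a)\leq\|a\|^e\qquad(a\in R\setminus\{0\}).
\end{equation}
Hence nonzero elements have size at least $1$, and $\NS(a)\leq\NS(b)$ whenever $a\mid b$ and $b\neq0$.

Put $n:=4e$ and $C:=2n\cdot n!$. Choose a rational prime $q>3C^{3e}$ lying below no place of $S$, and define
\[
m:=n!\,q,\qquad F(X):=\prod_{t=1}^n(1+tmX).
\]
We have $|q|_v=q$ at the archimedean places and $|q|_v=1$ at the other places of $S$. Thus $\NS(m)\geq\NS(q)\geq q>1$, and $m$ is not a unit of $R$.

\begin{lemma}\label{lem:comax}
For every $a\in R$, the elements $1+tma$, $1\leq t\leq n$, are nonzero and pairwise comaximal. Consequently $F(a)\neq0$, and for every $b\in R$,
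\begin{equation}\label{eq:F}
F(a)\mid b\quad\Longleftrightarrow\quad\bigwedge_{t=1}^n\,(1+tma\mid b).
\end{equation}
\end{lemma}

\begin{proof}
They are nonzero because $m$ is not a unit. If $s\neq t$, an ideal containing $1+sma$ and $1+tma$ contains $t(1+sma)-s(1+tma)=t-s$. It therefore contains $m$, which is a multiple of $t-s$, and so it contains $1$.
\end{proof}

Inside formulas, $F(a)\mid b$ will stand for the right-hand side of~\eqref{eq:F}, which is positive-existential.

\begin{proposition}\label{prop:size}
If $a,b\in R$ are nonzero and $F(a)\mid b$, then $\|b\|>3\|a\|^2$.
\end{proposition}

\begin{proof}
Write $A_t:=1+tma$. For distinct $s,t\in\{1,\dots,n\}$ we have
\[
1=\frac{tA_s-sA_t}{t-s},\qquad qa=\frac{A_t-A_s}{(t-s)\,n!}.
\]
Nonzero integers $i,j$ satisfy $|i/j|_v\leq\max\{|i|,|j|\}$ at every place $v$. So the coefficients of $A_s$ and $A_t$ in these identities have $v$-absolute value at most $n\cdot n!$, and
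\[
\max\{1,|qa|_v\}\leq C\max\{|A_s|_v,|A_t|_v\}.
\]
It follows that, for a given $v\in S$, the inequality
\[
|A_t|_v\geq C^{-1}\max\{1,|qa|_v\}
\]
fails for at most one index $t$. As $n-\#S\geq3e$, we can select $3e$ indices $t$ for which it holds at every $v\in S$. For each of them,
\[
\NS(A_t)\geq C^{-e}H,\qquad\mbox{where }H:=\prod_{v\in S}\max\{1,|qa|_v\}^{d_v}.
\]
The product of the selected $A_t$ divides $b$, so by~\eqref{eq:norm},
\[
\|b\|^e\geq\NS(b)\geq(C^{-e}H)^{3e}.
\]
Finally, $H\geq\NS(qa)\geq q$ and $H\geq\|qa\|\geq\|a\|$. Therefore
\[
\|b\|\geq C^{-3e}H^3\geq C^{-3e}q\,\|a\|^2>3\|a\|^2.\qedhere
\]
\end{proof}

\section{Definability of the nonzero elements}\label{sec:nonzero}

Following Lipshitz \cite{L77}, we certify that $x\neq0$ by exhibiting a nonunit which is comaximal with $x$. This calls for a definable supply of nonunits. In \cite{MR} it comes from an arithmetic progression found with the Chebotarev density theorem; here it comes from Proposition~\ref{prop:size}.

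\begin{proposition}\label{prop:nonzero}
The formula
\[
\psi_{\neq}(x):\quad\exists a,b\ \bigl(m\mid a-1\ \wedge\ F(a)\mid b\ \wedge\ x\mid b-1\bigr)
\]
holds in $R$ if and only if $x\neq0$.
\end{proposition}

\begin{proof}
Suppose that $a,b$ witness $\psi_{\neq}(0)$. Then $b=1$, and $a\neq0$ because $m$ is not a unit. Proposition~\ref{prop:size} gives $1>3\|a\|^2\geq3$, which is absurd.

Now let $x\neq0$. As $R/xR$ is finite, there are integers $0<i<j$ with $m^i\equiv m^j\pmod x$. Put $a:=1-m^{j-i}$. Then $m\mid a-1$ and $x\mid m^ia$, so $ma$ is nilpotent modulo $x$. Since $F(a)\in1+maR$, the element $F(a)$ is invertible in the finite ring $R/xR$. Some positive power $b$ of $F(a)$ is therefore congruent to $1$ modulo $x$, and $a,b$ witness $\psi_{\neq}(x)$.
\end{proof}

\section{Multiplication by a unit}\label{sec:units}

Although $z-xy$ is not a term of our language, we can say that it is divisible by $F(x)$.

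\begin{lemma}\label{lem:Phi}
For $x,y,z\in R$, the formula
\[
\Phi(x,y,z):\quad\bigwedge_{t=1}^n\,(1+tmx\mid y+tmz)
\]
holds if and only if $F(x)\mid z-xy$.
\end{lemma}

\begin{proof}
We have $y+tmz=y(1+tmx)+tm(z-xy)$, and $tm$ is invertible modulo $1+tmx$. So the $t$-th condition is equivalent to $1+tmx\mid z-xy$. Now apply Lemma~\ref{lem:comax}.
\end{proof}

When one factor is a unit, the divisibilities can be imposed in both directions. Formulas of this kind are used for products of two units in \cite{L77,HM,MR}, and it is in verifying one of them that \cite{MR} appeals to unit equations. For us the verification reduces to the triangle inequality, and the other factor may be any element of $R$.

\begin{proposition}\label{prop:unit}
For $u,y,w\in R$, the formula
\[
\prd(u,y,w):\quad u\mid1\ \wedge\ \bigwedge_{t=1}^n\bigl(1+tmy\mid u+tmw\ \wedge\ u+tmw\mid1+tmy\bigr)
\]
holds if and only if $u$ is a unit and $w=uy$.
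\end{proposition}

\begin{proof}
If $u$ is a unit and $w=uy$, then $u+tmw=u(1+tmy)$, and the formula holds.

Conversely, assume the formula. Then $u$ is a unit; put $y':=w/u\in R$. For each $t$, the elements $1+tmy$ and $1+tmy'$ divide each other. In other words, $\Phi(y,1,y')$ and $\Phi(y',1,y)$ hold, so by Lemma~\ref{lem:Phi} both $F(y)$ and $F(y')$ divide $y-y'$. Suppose that $y\neq y'$, and choose $a\in\{y,y'\}$ of largest size. Then $a\neq0$, and Proposition~\ref{prop:size} gives
\[
3\|a\|^2<\|y-y'\|\leq2\|a\|,
\]
contradicting $\|a\|\geq1$. Hence $y'=y$, that is, $w=uy$.
\end{proof}

\section{Definability of multiplication}\label{sec:mult}

As in \cite{L77,HM,MR}, the last step uses a large auxiliary unit $u$ to give an error term a divisor which is too large for it. Our error term is $z-xy$. It does not change when $x$ and $z$ are replaced by $x+u$ and $z+uy$, and Proposition~\ref{prop:unit} allows us to make this replacement within the language.

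Let $\varphi(x,y,z)$ be the positive-existential formula asserting that there exist $u,w$ such that
\begin{subequations}
\begin{align}
&\prd(u,y,w)\ \wedge\ \psi_{\neq}(u-1),\label{eq:a}\\
&F(x)\mid u-1\ \wedge\ F(y)\mid u-1\ \wedge\ F(z)\mid u-1,\label{eq:b}\\
&\Phi(x+u,\,y,\,z+w).\label{eq:c}
\end{align}
\end{subequations}

\begin{theorem}\label{thm:mult}
If $R^\times$ is infinite, then $\varphi(x,y,z)$ defines the relation $z=xy$ in $R$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:nonzero} and~\ref{prop:unit}, condition~\eqref{eq:a} says that $u$ is a unit different from $1$ and that $w=uy$. When this is so, Lemma~\ref{lem:Phi} shows that~\eqref{eq:c} is equivalent to
\begin{equation}\label{eq:error}
F(x+u)\mid z-xy.
\end{equation}

Let $z=xy$. The ring $R/F(x)F(y)F(z)R$ is finite, since $F$ has no zero in $R$. The reduction map from the infinite group $R^\times$ to the unit group of this ring therefore has an element $u\neq1$ in its kernel. With $w:=uy$, conditions~\eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:error} are all satisfied.

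Conversely, let $u,w$ witness $\varphi(x,y,z)$, and suppose that $z\neq xy$. Choose $a\in\{x,y,z,x+u\}$ of largest size, and put $\lambda:=\|a\|$. Since $x$ and $x+u$ are not both zero, we have $a\neq0$ and $\lambda\geq1$. By~\eqref{eq:b} and~\eqref{eq:error}, $F(a)$ divides one of the nonzero elements $u-1$ and $z-xy$. But
\begin{align*}
\|u-1\|&\leq\|x+u\|+\|x\|+1\leq2\lambda+1\leq3\lambda^2,\\
\|z-xy\|&\leq\|z\|+\|x\|\,\|y\|\leq\lambda+\lambda^2\leq3\lambda^2,
\end{align*}
and in either case Proposition~\ref{prop:size} is contradicted. Hence $z=xy$.
\end{proof}

\begin{rmk}
Written out, $\varphi$ asserts the solvability of a single system of $7n+3=28e+3$ divisibilities between linear polynomials over $\Z$, with four auxiliary unknowns. For comparison, the formula for products of units in \cite[Proposition~3.2]{MR} has more than $3^{18^9(\#S+1)}$ conditions. Moreover, $\varphi$ depends on $K$ and $S$ only through $e$ and $q$. In particular, one formula serves all rings of integers of a given degree which have infinitely many units.
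\end{rmk}

\section{The case of a finite unit group}\label{sec:finite}

By the $S$-unit theorem \cite[Ch.~I, Corollary~11.7]{Neu99}, the group $R^\times$ has rank $\#S-1$. If it is finite, then $S$ consists of a single archimedean place, so $K$ is $\Q$ or imaginary quadratic and $R$ is its ring of integers $\O_K$. For these rings we quote two classical results.

\begin{theorem}\label{thm:classical}
Let $K$ be $\Q$ or an imaginary quadratic field.
\begin{enumerate}
\item[(i)] {\rm(Bel'tyukov \cite{B76}, Lipshitz \cite{L78}.)} There is an algorithm deciding whether a positive-existential sentence is true in $(\O_K,0,1,+,\mid)$.
\item[(ii)] {\rm(Davis, Putnam, Robinson and Matiyasevich, see \cite{Mat70}, for $\Q$; Denef \cite{Den75} for quadratic fields.)} No algorithm decides whether a polynomial in several variables with coefficients in $\O_K$ has a zero over $\O_K$.
\end{enumerate}
\end{theorem}

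To compare the two statements we must remove the irrational coefficients in (ii), which we do by the standard device also used in \cite[Lemma~6.2]{MR}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $R^\times$ is infinite, Theorem~\ref{thm:mult} provides the definition. Suppose that $R^\times$ is finite. Write $R=\Z[\omega]$, with $\omega=0$ if $K=\Q$, and let $g\in\Z[T]$ be the minimal polynomial of $\omega$. A polynomial over $R$ can be written as $f(\omega,\mathbf{x})$ with $f\in\Z[T,\mathbf{x}]$. Every root of $g$ is the image of $\omega$ under an automorphism of $R$, so $f(\omega,\mathbf{x})$ has a zero over $R$ if and only if
\[
\exists\tau,\mathbf{x}\ \bigl(g(\tau)=0\ \wedge\ f(\tau,\mathbf{x})=0\bigr)
\]
holds in $R$. A positive-existential definition of multiplication would let us rewrite this sentence effectively as a positive-existential sentence about $(R,0,1,+,\mid)$. Part (i) of Theorem~\ref{thm:classical} would then yield an algorithm excluded by part (ii). Hence no such definition exists.
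\end{proof}

\end{document}
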